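\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hh{\mathcal{H}}
\def\E{\mathbb{E}}
\def\KL{\mathrm{KL}}

\begin{document}
\title{\bf\Large The sharp threshold for the maximum diversity\\ of intersecting hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diversity of an intersecting family $\hf\subset\binom{[n]}{k}$ is the number of its members that avoid a vertex of maximum degree. Frankl conjectured that it is at most $\binom{n-3}{k-2}$ for $n>3k$, and Huang found counterexamples for all ratios $3<n/k<2+\sqrt3$. Frankl and Wang conjectured that the bound holds for $n>4k$, which Zhang recently proved for $n\ge 6000$. We show that $2+\sqrt3$ is the true threshold: for every $\varepsilon>0$ and all large $n\ge(2+\sqrt3+\varepsilon)k$ the diversity is at most $\binom{n-3}{k-2}$, with equality only for the triangle families.
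\end{abstract}

\section{Introduction}

A family $\hf\subset\binom{[n]}{k}$ is {\it intersecting} if no two of its members are disjoint. Write $\hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\}$ and $\hf(\bar i)=\{F\in\hf\colon i\notin F\}$, and let $\hf(i,\bar j)$ be the part of $\hf(i)$ that avoids $j$. The {\it diversity} of $\hf$ is
\[
\gamma(\hf)=\min_i|\hf(\bar i)|.
\]
By the Erd\H{o}s--Ko--Rado Theorem \cite{ekr}, for $n\ge 2k$ no intersecting family is larger than a full star, whose diversity is zero. Katona asked how large the diversity can be.

Call $\hf$ a {\it triangle family} if for some $3$-set $X$
\[
\Big\{F\in\tbinom{[n]}{k}\colon|F\cap X|=2\Big\}\subset\hf\subset\Big\{F\in\tbinom{[n]}{k}\colon|F\cap X|\ge2\Big\}.
\]
For $n>2k$ these families have diversity $\binom{n-3}{k-2}$. Lemons and Palmer \cite{LP} proved that this is the maximum for $n\ge6k^3$. Frankl \cite{F17} lowered the bound to $6k^2$ and conjectured that $n>3k$ is enough. Kupavskii \cite{Ku} obtained the first linear range. It was extended to $n>72k$ by Frankl \cite{F20}, and to $n>36k$ and later $n>10k$ by Frankl and Wang (see \cite{FW1} and the account in \cite{Z}). Frankl's conjecture itself is false.

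\begin{example}[Huang \cite{H}]\label{ex}
Let $\hh$ be the $2$-$(6,3,2)$ design on $[6]$. Its ten triples are pairwise intersecting. Let $\hf_{\hh}$ consist of the $k$-sets that contain a triple of $\hh$. If $k/n\to s$, then
\[
\gamma(\hf_{\hh})\Big/\binom{n-1}{k}\to 5s^3-5s^4+s^5,\qquad \binom{n-3}{k-2}\Big/\binom{n-1}{k}\to s^2 .
\]
Hence $\hf_{\hh}$ beats the triangle families when $2-\sqrt3<s<1/2$, that is, when $2<n/k<2+\sqrt3$.
\end{example}

In their paper on $C$-diversity, a parameter introduced in \cite{MPW}, Frankl and Wang \cite{FW2} conjectured that the triangle families are optimal for $n>4k$. This has just been confirmed for large $n$.

\begin{thm}[Zhang \cite{Z}]
Let $k\ge 2$, $n\ge4k$ and $n\ge6000$. Every intersecting $\hf\subset\binom{[n]}{k}$ satisfies $\gamma(\hf)\le\binom{n-3}{k-2}$, with equality only for triangle families.
\end{thm}

Our main result closes the gap between this theorem and Example \ref{ex}.

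\begin{thm}\label{main}
For every $\varepsilon>0$ there is an $n_0$ with the following property. If $k\ge2$, $n\ge n_0$, $n\ge(2+\sqrt3+\varepsilon)k$ and $\hf\subset\binom{[n]}{k}$ is intersecting, then
\[
\gamma(\hf)\le\binom{n-3}{k-2},
\]
with equality if and only if $\hf$ is a triangle family. The constant $2+\sqrt3$ is best possible.
\end{thm}

We deduce it from an exact statement about the product measure $\mu_p$, in which each element is chosen independently with probability $p$. An {\it up-set} is a family closed under taking supersets.

\begin{thm}\label{biased}
Let $p=2-\sqrt3$. For every $n\ge1$ and every intersecting up-set $\hf\subset2^{[n]}$ there is an $i\in[n]$ such that $\mu_p(\hf\mid i\notin F)\le p^2$.
\end{thm}

Both the triangle and the design $\hh$ give equality, and the Fano plane comes within three per cent of it. So the proof has little room, and it involves a number of explicit numerical estimates.

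We first compress a counterexample until it is lexicographic outside a {\it core} of points with comparable degrees. Compressing only while a degree condition survives is in the spirit of shifting ad extremis \cite{FW1}. Cores with at most six points are treated combinatorially. For larger cores we apply Hoffman's bound in its biased form \cite{Fr} and use the third eigenvalue, as Ihringer and Kupavskii \cite{IK} did for regular families. The main new device is to take the disjointness operator at a bias larger than $p$ and to reweight the family so that its degrees do not change. Lemma \ref{link} and the growth estimate in Section 8 follow ideas of Zhang \cite{Z}.

Section 2 collects the tools, and Section 3 excludes families with small degrees. The core is constructed in Section 4. Sections 5--7 prove Theorem \ref{biased}, and Section 8 proves Theorem \ref{main}. Section 9 contains an open problem.

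\section{Some further tools}

Two families are {\it cross-intersecting} if every member of one meets every member of the other. We need two results on such pairs.

\begin{thm}[Frankl and Kupavskii {\cite[Theorem 3]{FK}}, with both parameters equal to $3$]\label{FK}
Let $a\ge4$ and $N>2a$. If $\ha,\hb\subset\binom{[N]}{a}$ are cross-intersecting and both are larger than $\binom{N-1}{a-1}-\binom{N-4}{a-1}+\binom{N-4}{a-3}$, then $|\ha(\bar w)|,|\hb(\bar w)|<\binom{N-4}{a-3}$ for some $w$.
\end{thm}

\begin{lem}[{\cite[Lemma 2.4]{FW2}}]\label{FW}
Let $N\ge a+b$, $b>3$, and let $\ha\subset\binom{[N]}{a}$, $\hb\subset\binom{[N]}{b}$ be cross-intersecting. If $e=\binom Na-|\ha|\le\binom{N-3}{a}$, then $|\hb|\le e\binom{N-3}{b-3}/\binom{N-3}{a}$.
\end{lem}

The next lemma is a variant of \cite[Claim 2.1]{Z}.

\begin{lem}\label{link}
Let $l\ge5$ and $n\ge3.7l$. Suppose that $\hf\subset\binom{[n]}{l}$ is intersecting, is not a triangle family, and has $\gamma(\hf)\ge\binom{n-3}{l-2}$. Then for all $u\ne v$, one of $|\hf(u,\bar v)|$, $|\hf(\bar u,v)|$ is at most the number of $(l-1)$-subsets of an $(n-2)$-set that meet a fixed triple in at least two points.
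\end{lem}

\begin{proof}
Put $D=\binom{n-3}{l-2}$, $A=\binom{n-6}{l-2}$, $B=\binom{n-6}{l-3}$ and $C=\binom{n-6}{l-4}$. Then $2C+B<A$, and the number in the statement is $D-A+C$. Suppose that both families are larger. Take $w$ from Theorem \ref{FK} and let $X=\{u,v,w\}$. For $i\in X$, let $D-e_i$ and $s_i$ count the members with trace $X\setminus\{i\}$ and $\{i\}$ on $X$, and let $s_0$ count those avoiding $X$.

We have $s_u,s_v<C$, hence $e_u,e_v<A$. By Lemma \ref{FW}, $e_i\le A$ implies $s_i\le Ce_i/A$ and $s_0\le Be_i/A$. The diversity assumption gives $e_i\le s_j+s_h+s_0$ for $\{i,j,h\}=X$. Thus $e_w<A$ as well, and summing yields $\sum e_i\le\frac{2C+B}{A}\sum e_i$. So all $e_i$, all $s_i$ and $s_0$ vanish, and $\hf$ is a triangle family.
\end{proof}

From now on
\[
p=2-\sqrt3=0.267949\ldots,\qquad q=1-p,\qquad r=p/q .
\]
We identify an up-set with its indicator $f(\omega)$, $\omega\in\{0,1\}^n$. Expectations are with respect to $\mu_p$, and $\E_f$ is the expectation conditioned on $f=1$. Put
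\[
\mu=\E f,\qquad y_i=\frac{\omega_i-p}{q},\qquad b_S=\E\Big[f\prod_{i\in S}y_i\Big],\qquad a_i=\E[f\mid\omega_i=0]=\mu-b_i .
\]
Note that $b_i/p$ is the influence of $i$, so $b_i\ge0$. We write $\beta_S=b_S/\mu$.

\begin{cor}\label{pair}
If $f$ is an intersecting up-set with $a_i>p^2$ for all $i$, then for all $i\neq j$
\begin{equation}\label{T}
\E[f\mid\omega_i=\omega_j=0]\ge p^2(1-2p)>0.03332 .
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{link} to the $\lfloor pN\rfloor$-subsets of $[N]$ whose trace on $[n]$ lies in $f$, and let $N\to\infty$. Up to exchanging $i$ and $j$ we get $\E[f\mid\omega_i=0,\omega_j=1]\le3p^2-2p^3$. Now use $a_i>p^2$.
\end{proof}

We next raise the bias. Given numbers $\sigma_i\ge0$ with maximum $\sigma_*$ and $re^{\sigma_*}\le1$, put
\[
\rho_i=re^{\sigma_i},\quad z_i=\frac{\rho_i}{1+\rho_i},\quad e_i=p(e^{\sigma_i}-1),\quad y_i'=\frac{\omega_i-z_i}{1-z_i}=y_i-e_i(1-y_i).
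\]
Define $b'_S$ and $\beta_S'$ as before, with $y'$ in place of $y$. Let $\mu_z$ be the product measure with biases $z_i$, and let $D=\mu_p/\mu_z$. Let $\mu(s)$ be the measure of $f$ when coordinate $i$ has odds $re^{s\sigma_i}$. Then
\begin{equation}\label{C}
\E[fD]=C\mu(-1),\qquad C=\prod_i\big(1+2pq(\cosh\sigma_i-1)\big).
\end{equation}

Choose two disjoint random sets, each with law $\mu_z$, independently in every coordinate. The associated operator $T$ on $L^2(\mu_z)$ has the orthogonal eigenfunctions $\prod_{i\in S}y_i'$, with eigenvalues $\prod_{i\in S}(-\rho_i)$ and squared norms $\prod_{i\in S}\rho_i$.

\begin{lem}\label{hoff}
If $f$ is intersecting and $R\ge\max_i\rho_i^3$, then
\[
R\,\E[fD]\ge(1+R)\mu^2-\sum_i\Big(1-\frac R{\rho_i}\Big)b_i'^2+\sum_{i<j}\Big(1+\frac{R}{\rho_i\rho_j}\Big)b_{ij}'^2 .
\]
\end{lem}

\begin{proof}
For $h=fD$ we have $\langle h,Th\rangle=0$ and $\|h\|^2=\E[fD]$. Expand $\langle h,(T+R)h\rangle$. The terms with $|S|\ge3$ are non-negative.
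\end{proof}

To estimate $\mu(-1)$, put
\[
\ell=\sum\sigma_i(\omega_i-p),\quad \zeta^2=pq\sum\sigma_i^2,\quad M=\E_f\ell=q\sum\sigma_i\beta_i,\quad W=\frac{\E_f\ell^2-\zeta^2}{M}.
\]

\begin{lem}\label{jensen}
Let $f$ be an up-set with $M>0$, and let $Q=(\zeta^2+pq\sigma_*^2)/2$. Then $\mu'(s)\ge\mu Me^{sW-Qs^2}$ for $s\le0$. For $s\ge0$ the same holds with $Q/(4pq)$ in place of $Q$. In particular
\begin{equation}\label{U}
\frac{\mu(-1)}{\mu}\le1-M\int_0^1e^{-sW-Qs^2}ds .
\end{equation}
Moreover, let $Z=\sum\sigma_i(z_i-p)$ and $\xi=\sum_{i\ne j}\sigma_i\sigma_j(1-z_i)(1-z_j)\beta'_{ij}$. If $\sum\sigma_i^2(z_i-p)(2q\beta_i-z_i+p)\ge0$, then
\begin{equation}\label{W}
MW\le\xi+2MZ-Z^2+(1-2p)\sigma_*M .
\end{equation}
\end{lem}

\begin{proof}
Let $K(v)=\ln\E e^{v(\omega_1-p)}$. Then $K(v)\le pqv^2/2$ for $v\le0$, and $K(v)\le v^2/8$ for all $v$. If $\partial_if$ is the indicator that $i$ is pivotal, Russo's formula gives
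\[
\mu'(s)=\sum_i\sigma_ipq\,e^{-K(s\sigma_i)-\sum_jK(s\sigma_j)}\,\E\Big[\partial_if\cdot e^{s(1-2p)\sigma_i+s\sum_{j\ne i}\sigma_j(\omega_j-p)}\Big].
\]
The weights $\sigma_ipq\,\partial_if$ have total mass $\mu M$. Under them the last exponent has mean $sW$, because
\[
MW=q^2\sum_{i\ne j}\sigma_i\sigma_j\beta_{ij}+q(1-2p)\sum\sigma_i^2\beta_i .
\]
Jensen's inequality proves the first part. Expanding $\xi$ and comparing with the last display gives \eqref{W}.
\end{proof}

We shall also use $pq\sigma_i\le z_i-p\le pq\sigma_i(1+0.2321\sigma_i)$.

\section{Families with small degrees}

Suppose that Theorem \ref{biased} is false. Fix $\theta$ with $p^2<\theta<p^2+10^{-9}$ such that some intersecting up-set has $a_i\ge\theta$ for all $i$. In numerical estimates the difference between $\theta$ and $p^2$ is negligible.

\begin{prop}\label{small}
Every such up-set satisfies $\mu>\theta+0.025$.
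\end{prop}

\begin{proof}
Otherwise $\beta_*=\max\beta_i\le0.259$. Also $\mu\ge\theta/(1-\beta_*)$. Put $L=\sum\beta_i^2>0$.

We first bound $L$. Under $\E_f$ coordinate $i$ has bias $p+q\beta_i$, so subadditivity of entropy gives $\sum\KL(p+q\beta_i\,\|\,p)\le\ln(1/\mu)\le2.634-\beta_*$. Taylor's formula and Jensen's inequality give $\KL(p+q\beta\,\|\,p)\ge\beta^2/\big(2r(1+0.5774\beta)\big)$. Hence $L\le2$.

Take $\sigma_i=\beta_i$ and $R=\mu/(1-\mu)$. This $R$ is admissible in Lemma \ref{hoff}, since $\theta/(1-\beta-\theta)\ge r^3e^{3\beta}$ on $[0,0.259]$. Multiplying by $(1-\mu)/\mu^2$ and using \eqref{C}, we obtain
\[
C\,\frac{\mu(-1)}\mu\ge1-\sum_i\Big(1-\mu-\frac\mu{\rho_i}\Big)\beta_i'^2+\sum_{i<j}\Big(1-\mu+\frac{\mu}{\rho_i\rho_j}\Big)\beta_{ij}'^2 .
\]
Here $\beta_i'=\beta_i-e_i(1-\beta_i)$. As $\mu\ge\theta/(1-\beta_*)$, the $i$th term of the first sum is at most $0.418\beta_i^2$, and the coefficients in the second sum exceed $1.33$. Put $t=\xi/M$. By Cauchy--Schwarz, $\xi^2\le2q^4L^2\sum_{i<j}\beta_{ij}'^2$. Since $M=qL$, this gives
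\begin{equation}\label{low}
C\mu(-1)/\mu\ge1-0.418L+1.24t^2 .
\end{equation}

On the other hand $C\le e^{0.1973L}$, $Q\le0.0981L+0.0066$, and \eqref{W} gives $W\le t+0.357L+0.1203$. Let
\[
I_j(L)=\int_0^1s^j\exp\big(-(0.357L+0.1203)s-(0.0981L+0.0066)s^2\big)ds .
\]
By \eqref{U} and $e^{-st}\ge1-st$ we have $\mu(-1)/\mu\le1-qL(I_0-tI_1)$. Insert this in \eqref{low} and optimise over $t$. The result is
\begin{equation}\label{phi}
\frac{(1-0.418L)e^{-0.1973L}-1}{L}+qI_0-0.1081\,Le^{0.1973L}I_1^2\le0 .
\end{equation}
The first term is concave. The function $I_0$ is convex, so its tangent at $L=2$ gives $I_0\ge0.6434+0.1114(2-L)$. On $[0,2]$ the function $e^{0.1973L}I_1^2$ decreases and $Le^{0.1973L}I_1^2$ increases, so the subtracted term is at most $0.0231\min\{L,1\}$. The resulting lower bound for the left side of \eqref{phi} is concave on $[0,1]$ and on $[1,2]$. At $L=0,1,2$ it exceeds $0.018$, $0.007$ and $0.003$, a contradiction.
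\end{proof}

\section{The core}

For $x\in[0,1]$ let $L_x$ be the {\it lexicographic} up-set of measure $x$ on coordinates $\omega_1,\omega_2,\dots$. It is defined by
\[
L_0=0,\qquad L_1=1,\qquad L_{pu}=\omega_1\wedge L_u,\qquad L_{p+qu}=\omega_1\vee L_u,
\]
where $L_u$ uses the later coordinates. The influences of the coordinates are non-increasing, and for $L_x$ the quantity $b_1$ equals
\[
\psi(x)=\min\{x,\,r(1-x)\}.
\]
Let $x\mapsto x^\dagger$ be the continuous decreasing involution of $[0,1]$ given by $0^\dagger=1$ and $(pu)^\dagger=p+qu^\dagger$. Then $L_x$ and $L_{x^\dagger}$ are cross-intersecting.

Hilton's Lemma \cite{Hi} says that cross-intersecting uniform families remain cross-intersecting when they are replaced by lexicographic initial segments of the same sizes. Passing to the limit as in Corollary \ref{pair}, we see that cross-intersecting up-sets of measures $x,x'$ satisfy $x'\le x^\dagger$.

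A {\it system} consists of a finite set $J$, called the {\it core}, and an increasing function $A\mapsto x_A\in[0,1]$ on $2^J$ such that $x_B\le x_A^\dagger$ whenever $A\cap B=\emptyset$. It defines an intersecting up-set $f$ whose fibre over $A$ is $L_{x_A}$. The coordinates outside $J$ form the {\it tail}. Put $m=|J|$ and $\pi_A=p^{|A|}q^{m-|A|}$. The largest value of $b_j$ in the tail is
\[
c=\sum_{A\subset J}\pi_A\psi(x_A).
\]
Moving the first tail coordinate into $J$ gives another system for the same $f$. We call this {\it popping}.

A system is {\it good} if $a_i\ge\theta$ for all coordinates. Equivalently, every $b_i$ is at most
\[
b:=\mu-\theta .
\]
By truncating the tail we see that good systems satisfy \eqref{T}.

\begin{lem}\label{compress}
If there is a good system of measure $\mu$, then there is one with $c\le b/2<b_i$ for all $i\in J$.
\end{lem}

\begin{proof}
Pop until $c\le b/2$. Suppose that some $j\in J$ has $b_j\le b/2$. Remove $j$ from the core, and give $A\subset J\setminus\{j\}$ the value $qx_A+px_{A\cup\{j\}}$. By Hilton's Lemma this is a system. The measure and the other $b_i$ in the core are unchanged. For $x\le x'$ one checks that
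\[
\psi(qx+px')\le q\psi(x)+p\psi(x')+p(x'-x).
\]
So the new value of $c$ is at most $c+b_j\le b$, and the system is good. Now pop until $c\le b/2$ again. Each round reduces the number of core points with $b_i\le b/2$.
\end{proof}

By Proposition \ref{small} there is a good system with $b>0.025$. Since $\sum b_i^2\le r/4$, Lemma \ref{compress} produces one with $m\le600$. Among the good systems with $m\le600$ choose one with the largest $\mu$, which is possible by compactness. Apply Lemma \ref{compress} to it, and then pop as follows.

While $m\le6$ and $c>0.0258$, pop. If now $m<6$, pop until $m=6$. If instead $m=7$ and $c>0.018$, pop once more. Order the core so that $b_1\ge\dots\ge b_m$. We have $b>0.025$, and one of the following holds.
\begin{enumerate}
\item[(i)] $m=6$ and $c\le0.0258$.
\item[(ii)] $m=7$, $b_7\ge\min\{b/2,0.0258\}$ and $c\le\min\{b/2,0.018\}$.
\item[(iii)] $m=8$, $b_7\ge\min\{b/2,0.0258\}$, $b_8\ge\min\{b/2,0.018\}$ and $c\le\min\{b/2,b_8\}$.
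\item[(iv)] $m\ge9$ and $b_m\ge b/2\ge c$.
\end{enumerate}
Moreover $x_{J\setminus A}=x_A^\dagger$ for all $A$. Otherwise we could raise the values on $J\setminus A$ and its supersets to at least $x_A^\dagger$ and increase $\mu$.

Let $\bar a$ and $\bar b$ be the averages of $a_i$ and $b_i$ over $J$, and put
\[
\delta=\bar a-\theta=b-\bar b\ge0 .
\]

\section{Cores with six points}

In this section we exclude (i) by proving $\bar a\le p^2$.

Put $\bar y=1-y^\dagger$. Let $\varphi$ be the piecewise linear function on $[0,p]$ with $\varphi(0)=0$ and $\varphi(p^t)=q^t$ for $t\ge1$. It is concave. The recursion for $\dagger$, together with $u^\dagger\le1-u$, gives
\begin{equation}\label{bary}
\bar y\ge\varphi(y),\qquad \bar y\ge0.592\ \text{ if } y\ge0.073,\qquad\bar y\ge0.641\ \text{ if } y\ge0.086 .
\end{equation}
For a pair $A$, inequality \eqref{T} reads
\begin{equation}\label{T6}
\sum_{B\subset J\setminus A}p^{|B|}q^{4-|B|}x_B\ge p^2(1-2p).
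\end{equation}

Every pair has $x_A\le p$. Indeed, if $x_A>p$, then all sets disjoint from $A$ have values below $p$, and they contribute at least $q^2\cdot0.0333$ to $c$. The supersets of $A$ have values above $p$, with mean at most $0.0333^\dagger\le0.57$. They contribute at least $0.43\,p^2r$. The total exceeds $0.029$.

Call a partition of $J$ into two triples a {\it split}. Its {\it level} is the smaller of its two values, which is at most $p$. The level of a set $A$ with $|A|\le2$ is $x_A$. If all levels are zero, then $\bar a=p^2$. Grouping complementary sets, we therefore obtain, for every $\lambda\ge0$, that $\lambda c-(\bar a-p^2)$ is at least
\[
\Psi_\lambda=\sum_{\text{splits}}v(y)+\sum_{\text{pairs}}u(y)-(0.0642-0.0563\lambda)\sum_ix_{\{i\}}-(0.2103-0.1539\lambda)x_\emptyset .
\]
Here $y$ denotes the level, and
\begin{align*}
v(y)&=0.005154(\bar y-y)+\lambda(0.00754y+0.00276\bar y),\\
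u(y)&=0.001257\bar y-0.01878y+\lambda(0.02061y+0.00101\bar y).
\end{align*}
The terms multiplied by $\lambda$ are lower bounds for the contributions to $c$. It suffices to find $\lambda\ge0$ with $\Psi_\lambda\ge0.0258\lambda$. When $\bar y$ is replaced by $\varphi(y)$, both $u$ and $v$ are concave and $v$ is non-decreasing. We use this throughout.

Let $y_1\ge y_2\ge y_3$ be the three largest levels of singletons, so that $x_\emptyset\le y_3$. At least six splits have level at least $y_2$. At least nine splits and twelve pairs have level at least $y_3$.

\medskip\noindent{\bf Step 1.} {\it We may assume that $y_3<p^4$, that $y_1<p^3$, and that no two disjoint pairs both have level at least $0.086$.}

Take $\lambda=0.82$. The target is $0.0212$, and the lower bound for $u$ is now non-negative and increasing.

Counting the contributions to $c$ of two singletons and the pairs through them gives $y_1+y_2\le0.19$. Hence $\Psi_\lambda\ge0.0917\varphi(y_3)-0.17y_3-0.0035$. This exceeds $0.0219$ if $y_3\ge p^4$. So let $y_3<p^4$.

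Suppose that $x_{\{i\}}=y_1\ge p^3$. Then all sets avoiding $i$ have values at most $0.608$. Let $S$ be the sum of the values of the ten triples avoiding $i$. The splits contribute at least $0.00481S$ to $\Psi_\lambda$ and at least $0.00201S$ to $c$. The singleton $\{i\}$, the pairs through $i$ and their complements contribute at least $0.159y_1+0.00198$ to $c$. Every set of size at most two contributes $\pi_Ax_A$ to $c$. Therefore
\[
0.05255\le qa_i\le0.00902+0.00755S+(0.0258-0.00201S-0.159y_1-0.00198),
\]
so $S\ge3.55+28.7y_1$. The five pairs through $i$ contribute at least $0.0039$ to $\Psi_\lambda$. Thus
\[
\Psi_\lambda\ge0.00481S+0.0039-0.0361y_1-0.0009>0.022 .
\]
So let $y_1<p^3$.

Finally, suppose that $A$ and $A'=\{g,h\}$ are disjoint pairs of level at least $0.086$, and let $k,l$ be the other two points. Every other pair has $u\ge0.04\min\{y,p^3\}$, and every point lies in at least four of these pairs. They outweigh the negative terms of $\Psi_\lambda$. Each of $A,A'$ contributes at least $0.001$. Each of the two splits that separate $A$ from $A'$ contributes at least $0.00484$.

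Let $x=x_{\{g,k,l\}}$ and $x'=x_{\{h,k,l\}}$, say with $x\ge x'$. All sets disjoint from $A$ have values at most $0.359$. By monotonicity, \eqref{T6} gives $0.0911x+0.732x'\ge0.009$. Then the two corresponding splits together contribute at least $0.00484$. This is clear if $x\ge0.086$. Otherwise it follows by concavity from the extreme cases $(x,x')=(0.086,0.0015)$ and $(0.0109,0.0109)$. Exchanging $A$ and $A'$ gives two further splits. Hence $\Psi_\lambda\ge4\cdot0.00484+0.002>0.0213$.

\medskip
Let $A$ be a pair of maximum level $y^*$.

\medskip\noindent{\bf Step 2.} {\it The case $y^*\le0.027$.}

Take $\lambda=0$. Then $u\ge0$ on all pairs, and $v(y)\ge0.099\min\{y,p^3\}$. Some split has level at least $y_1$. Otherwise the point $i$ with $x_{\{i\}}=y_1$ would have $a_i\le y_1+5p^4q+p^5<\theta$. So the splits contribute at least $0.099(y_1+5y_2+3y_3)$, and $\Psi_0\ge0$.

\medskip\noindent{\bf Step 3.} {\it The case $y^*>0.027$.}

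Choose $\lambda$ and $\nu$ as follows. In the second column $0\le\Delta\le0.036$.
\[
\begin{array}{c|cccc}
y^*&[0.027,0.037]&0.073-\Delta&[0.073,0.086]&[0.086,p]\\ \hline
\lambda&0.12&0.34-4\Delta&0.37&0.66\\
\nu&0.25&0.472-6\Delta&0.58&0.84
\end{array}
\]
Using \eqref{bary}, one checks the following in each column.
\begin{enumerate}
\item[(a)] $u(y)\ge0$ for $y\le y^*$. In the last column also $u(y)\ge0.007y$ for $y\le0.086$.
\item[(b)] The split of a triple $B\subset J\setminus A$ has $v\ge\nu p^3q\,x_B$. Here one uses $x_B\le y^{*\dagger}$, and that the level is at least $\min\{x_B,y^*\}$.
\item[(c)] $v(y)-\frac12\nu p^2q^2\min\{y,0.086\}$ is at least $0.06\min\{y,p^3\}$, and also at least $0.22\min\{y,p^4\}$.
\end{enumerate}
By (b) and \eqref{T6}, the four splits that do not separate the points of $A$ contribute at least
\begin{equation}\label{four}
\nu\Big(p^2(1-2p)-p^4y^{*\dagger}-\sum_{B\subset J\setminus A,\ |B|\le2}p^{|B|}q^{4-|B|}x_B\Big).
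\end{equation}
We use the other six splits to cancel most of the negative terms.

The six pairs in $J\setminus A$ form three perfect matchings, and by Step 1 they have levels at most $0.086$. Each matching is separated by two of the six splits, and different matchings by different splits. These two splits have level at least that of the lower pair of the matching. So the part subtracted in (c) cancels the three lower pairs in \eqref{four}.

Two of the six splits have level at least $y_2$, and three more have level at least $y_3$. By (c) they contribute a further $0.12y_2+0.66y_3$. In $\Psi_\lambda$ and \eqref{four} together, $\emptyset$ and all singletons but the largest cost at most
\[
(0.0642-0.0563\lambda+0.1051\nu)y_2+(0.4671-0.379\lambda+0.4974\nu)y_3\le0.12y_2+0.66y_3 .
\]
What remains is
\[
\Psi_\lambda\ge\nu\big(0.031299-p^4y^{*\dagger}-3p^2q^2\min\{y^*,0.086\}\big)-(0.0642-0.0563\lambda)p^3 .
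\]
In the last column, the second part of (a) improves this by $3\cdot0.007\cdot0.086$. In the four columns $\Psi_\lambda-0.0258\lambda$ is then at least
\[
0.001,\qquad 0.00003+0.023\Delta-0.6\Delta^2,\qquad 0.0007,\qquad 0.0006 .
\]
All four are positive. This excludes (i).

\section{A spectral inequality for the core}

Take $\sigma_i=\sigma$ on $J$ and $\sigma_i=0$ on the tail, and write $\rho,z,e$ for the common values on $J$. Assume that $z\le1/3$ and $\rho^3\le R\le1/8$. Let $x_k$ be the average of $x_A$ over $|A|=k$, and put
\[
\pi_k=\tbinom mkp^kq^{m-k},\quad D_k=\Big(\frac q{1-z}\Big)^me^{-\sigma k},\quad K_{kl}=\frac{(1-2z)^{m-k-l}}{(1-z)^{2m-k-l}}\cdot\frac{\binom{m-k}l}{\binom ml}.
\]
Let $\bar b'_j$ be the average of $b'_S$ over the $j$-subsets of $J$. Thus $\bar b_0'=\mu$ and $\bar b_1'=\bar b-e\bar a$. Define
\begin{align}
H(x)&=\sum_{k+l\le m}K_{kl}\pi_k\pi_lx_kx_l-R\sum_k\pi_kD_kx_k(1-x_k)\label{H1}\\
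&=\sum_{j=0}^m\binom mj\big((-1)^j+R\rho^{-j}\big)\bar b_j'^2-R\sum_k\pi_kD_kx_k .\label{H2}
\end{align}
The two expressions agree because both equal $\langle h,(T+R)h\rangle-R\sum\pi_kD_kx_k$ for $h(A)=x_{|A|}D_{|A|}$. In the first sum of \eqref{H2} only the term $j=1$ is negative. Finally put
\begin{gather*}
V=\sum_{i\in J}(b_i-\bar b)^2,\qquad\kappa=(1-R/\rho)(1+e)^2,\qquad E(c)=4(1-\rho^2)\,c\,(c-c_0)_+,\\
c_0=\frac{q(R-r^3)}{3(1-\rho^2)}\exp\Big(-m\KL(z\|p)-\tfrac m4\sigma^2(1-z)(1-2z)\Big).
\end{gather*}

\begin{prop}\label{master}
Every system satisfies $H(x)\le\kappa V+E(c)$.
\end{prop}

\begin{proof}
Write $g_A=L_{x_A}$, and let $\hat g_A(S)$ be its coefficients in the orthonormal $\mu_p$-Fourier basis of the tail. Let $[4]$ denote the first four tail coordinates. The function $g_A$ is constant on all fibres over $\{0,1\}^{[4]}$ except possibly one, which lies over a pattern $P_A\subset[4]$. Put $\zeta_A^2=\sum_{S\not\subset[4]}\hat g_A(S)^2$. We claim that for disjoint $A,B\subset J$
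\begin{equation}\label{deep}
\sum_{S\subset[4]}(-r)^{|S|}\hat g_A(S)\hat g_B(S)\le r^3\zeta_A\zeta_B .
\end{equation}
The sum over all $S$ vanishes, as $g_A$ and $g_B$ are cross-intersecting. The part with $S\not\subset[4]$ can be non-zero only if $P_A\cap P_B=\emptyset$. If some $j\in[4]$ lies in neither pattern, then $g_A$ is identically $1$ over $P_A\cup\{j\}$. So $g_B$ vanishes over $P_B$, and that part is again zero. If the patterns are complementary, its absolute value is at most $r\,p^4(pq)^{-2}\zeta_A\zeta_B=r^3\zeta_A\zeta_B$. This proves \eqref{deep}.

Put $h_S(A)=\hat g_A(S)D_{|A|}$, and average \eqref{deep}, multiplied by $D_{|A|}D_{|B|}$, over the disjoint coupling at bias $z$. Adding $R$ times Parseval's identity gives
\begin{equation}\label{sum}
\sum_{S\subset[4]}\big\langle h_S,\big((-r)^{|S|}T+R\big)h_S\big\rangle+(R-r^3)\|\zeta D\|^2\le R\sum_k\pi_kD_kx_k .
\end{equation}
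Split $h_\emptyset$ into its symmetrisation and the orthogonal remainder. The remainder has no constant term, and its squared norm on level one is $(1+e)^2V/\rho$. So the term $S=\emptyset$, minus the right side of \eqref{sum}, is at least $H(x)-\kappa V$. It remains to show that the other terms sum to at least $-E(c)$.

Let $s=(R-r^3)/3$. We have $R-r^j\rho^{3-j}\ge js$ for $j=1,2,3$, and $R-r^4\rho\ge4s$. So for $|S|\ge2$ the term of $S$ is at least $|S|s\|h_S\|^2$. For $j\in[4]$ let $b_j(A)=\sqrt r\,\hat g_A(\{j\})\ge0$ and $c_j=\sum\pi_Ab_j(A)\le c$. Let $w_A=\sum_{i\in J}y_i'/\sqrt m$, evaluated at $A$. The term of $S=\{j\}$ is at least $s\|h_S\|^2-N_j$, where
\[
N_j=(1-\rho^2)c_j^2-(1+\rho)\Big(\sum_A\pi_Ab_j(A)w_A\Big)^2 .
\]
The Fourier formula for influences gives
\[
q\sum_{j\in[4]}b_j(A)\le\sum_{S\subset[4]}|S|\hat g_A(S)^2+4q\zeta_A^2 .
\]
As $4q<3$, the other terms sum to at least $\sum_{j\in[4]}(qsG_j-N_j)$, where $G_j=\sum_A\pi_AD_{|A|}b_j(A)$.

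Put $t=\frac12\sigma(1-2z)\sqrt m$. Bounding the square in $N_j$ by its tangent at $tc_j$, and using $1+x\le e^x$, we get
\[
N_j\le(1-\rho^2)c_j\sum_A\pi_Ab_j(A)\exp\frac{t^2-2tw_A}{1-\rho}=\frac{c_j}{c_0}\,qsG_j .
\]
Also $N_j\le(1-\rho^2)c_j^2$. Combining the two bounds gives $qsG_j-N_j\ge-(1-\rho^2)c_j(c_j-c_0)_+$.
\end{proof}

For $m\le24$ we use $R=\rho^3$ and one of two biases:
\[
\begin{array}{lll}
z=0.325:&\kappa=0.903515\ldots,&c_0\ge0.01987e^{-0.01241m},\\[2pt]
z=1/3:&\kappa=0.904328\ldots,&c_0\ge0.02471e^{-0.01582m}.
\end{array}
\]
We also need two elementary facts. First, for every $\tau$,
\begin{equation}\label{V}
V=m\delta(\bar b-\tau)-\sum_{i\in J}(b-b_i)(b_i-\tau).
\end{equation}
Second, $x_k+x_{m-k}\le1$, and $x_k\le1/2$ for $k\le m/2$. Hence for every real $k_0<m/2$,
\begin{equation}\label{LP}
mq\bar b-(k_0-mp)\mu=\sum_k\pi_kx_k(k-k_0)\le\sum_{k>m/2}d_k+\frac12d_{m/2}+\frac12\sum_{k<m/2}(d_k-d_{m-k})_+,
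\end{equation}
where $d_k=\pi_k(k-k_0)$, and $d_{m/2}=0$ for odd $m$.

\section{Cores with at least seven points}

We show that each of (ii)--(iv) contradicts Proposition \ref{master}. Decimals that are not used as bounds are rounded.

\subsection{Seven or eight points and $b\ge0.033$}

Take $z=0.325$ for $m=7$ and $z=1/3$ for $m=8$. In (ii) we have $E(c)=0$, because $c_0>0.018$. For $m=8$ we have $c_0>0.0217$.

On the real vectors with $x_0=x_1=x_2=0$, the quadratic part of \eqref{H1} is positive definite. It is diagonal apart from a block of order two or three. Its minimum for prescribed values of $\mu=\sum\pi_kx_k$ and $\bar a=\sum\pi_kx_k\frac{m-k}{mq}$ is $\widehat H=w^{\top}S^{-1}w-h_0$, with the following data.
\[
\begin{array}{c|ccc}
m&w&S&h_0\\ \hline
7&\begin{pmatrix}\mu-0.056419\\ \bar a-0.035728\end{pmatrix}&\begin{pmatrix}1.671778&0.983804\\0.983804&0.632367\end{pmatrix}&0.0020257\\[10pt]
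8&\begin{pmatrix}\mu-0.051270\\ \bar a-0.035229\end{pmatrix}&\begin{pmatrix}1.623566&0.933631\\0.933631&0.618372\end{pmatrix}&0.0020358
\end{array}
\]
Let $(X,Y)^\top=2S^{-1}w$. At the minimiser, $\partial H/\partial x_k=\pi_k\big(X+\frac{m-k}{mq}Y+g_k\big)$. Here $g_k=0$ for $k\ge3$, and the other values are these.
\[
\begin{array}{c|ll}
&m=7&m=8\\ \hline
g_2&0.0104+0.768X+0.123Y&-0.01257+1.1645X+0.1820Y\\
g_1&0.0362+1.944X+0.432Y&-0.0244+2.378X+0.431Y\\
g_0&0.0438+3.153X+0.634Y&-0.0615+3.518X+0.580Y
\end{array}
\]
Call a point $(b^\circ,\delta^\circ)$, that is $\mu=\theta+b^\circ$ and $\bar a=\theta+\delta^\circ$, {\it admissible} if $g_2\ge0$, $g_1\ge0$ and $\pi_0g_0+\pi_1g_1\ge0$ there. For our system $x_0\le x_1$, so at such a point $\sum\pi_kg_kx_k\ge0$. Write $b=b^\circ+\Delta$ and $\delta=\delta^\circ+\eta$. Expanding $H$ about the minimiser and using \eqref{H2} for the second order term, we get
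\begin{equation}\label{tan}
H(x)\ge\widehat H+X\Delta+Y\eta+(1+R)\Delta^2-(1-\rho^2)m\big(\Delta-(1+e)\eta\big)^2 ,
\end{equation}
where $\widehat H,X,Y$ are evaluated at the admissible point.

\medskip\noindent{\bf Moderate $b$.} Suppose that $b\le0.0516$ if $m=7$, and $b\le0.046$ if $m=8$. Take $b^\circ=b$, and choose $\delta^\circ$ so that $Y=\kappa m(b/2-2\delta^\circ)$. Then $X$ and $Y$ are affine in $b$. At the ends of the ranges their values are as follows.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{m=7}&\multicolumn{2}{c}{m=8}\\
b&0.033&0.0516&0.033&0.046\\ \hline
X&-0.0303&0.0270&-0.0075&0.0306\\
Y&0.1499&0.0903&0.1278&0.0893
\end{array}
\]
The four end points are admissible, hence so are all these points. Subtract $\kappa m\delta(b/2-\delta)=\kappa m\delta(\bar b-b/2)$ from \eqref{tan}. All terms containing $\eta$ cancel, and we are left with
\[
H(x)-\kappa m\delta(\bar b-b/2)\ge\begin{cases}0.7(b-0.0457)^2+10^{-5},&m=7,\\0.6(b-0.0372)^2+1.2\cdot10^{-4},&m=8.\end{cases}
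\]
For $m=7$, \eqref{V} with $\tau=b/2$ gives $H(x)>\kappa V$, as desired.

For $m=8$ put $\tau=\min\{b_8,b/2\}$. By \eqref{V}, the quantity $\kappa V+E(c)$ exceeds $\kappa m\delta(\bar b-b/2)$ by at most $\kappa(b-\tau)(b/2-\tau)+E(\tau)$. This is convex in $\tau$. At $\tau=b/2$ it is at most $9\cdot10^{-5}$. The other extreme $\tau=0.018$ occurs only for $b\ge0.036$. There it is at most $1.1\cdot10^{-4}$ for $b\le0.045$, and at most $1.3\cdot10^{-4}$ for $b\le0.046$. Again we have a contradiction.

\medskip\noindent{\bf Large $b$, $m=7$.} Inequality \eqref{LP} with $k_0=2.4226$ gives $\delta\ge0.893(b-0.04331)$. The point $(0.0516,0.0074)$ is admissible, with $\widehat H=0.000965$, $X=-0.0092$ and $Y=0.1518$. We have $\Delta\ge0$ and $\eta\ge0.893\Delta$. By \eqref{tan}, and \eqref{V} with $\tau=0.0258$,
\[
H(x)-\kappa V\ge0.0001+0.082\eta-0.057\Delta-4.27\Delta^2+5.33\Delta\eta>0 .
\]

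\medskip\noindent{\bf Large $b$, $m=8$.} Now \eqref{LP} with $k_0=2.6906$ gives $\delta\ge0.9066(b-0.03734)$. The point $(0.046,0.00785)$ is admissible, with $\widehat H=0.001156$, $X=-0.0050$ and $Y=0.1512$. We have $\Delta\ge0$ and $\eta\ge0.906\Delta$. From \eqref{tan},
\begin{align*}
H(x)-8\kappa\delta(\bar b-0.023)&\ge0.00029+0.098\eta-0.062\Delta-4.88\Delta^2+5.94\Delta\eta\ge0.00029+0.026\Delta,\\
H(x)-8\kappa\delta(\bar b-b/2)-E(b/2)&\ge0.0002+0.098\eta-0.07\Delta-5.63\Delta^2+9.55\Delta\eta>0 .
\end{align*}
Suppose that $b_8\le0.023$. The first line suffices, because
\[
0.005\kappa(b-0.018)+E(0.023)\le0.00022+0.005\Delta .
\]
Otherwise put $\tau=\min\{b_8,b/2\}\in[0.023,b/2]$. Then $\kappa V+E(c)\le8\kappa\delta(\bar b-\tau)+E(\tau)$. This is convex in $\tau$, and by the two lines it is less than $H(x)$ at both ends.

\subsection{The remaining cases with $m\le24$}

From here on $b_m\ge b/2\ge c$. We keep only the terms $j\le2$ of \eqref{H2}, and estimate $\sum\pi_kD_kx_k$ by convexity. Put
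\[
C_1=\frac{q^2}{1-z}+\frac{p^2}z,\qquad t=1-\frac p{zC_1},\qquad\epsilon=\frac{z-p}q,\qquad g(k)=\int_0^t(1-s)^k(1+rs)^{m-1-k}ds .
\]
The sum $\sum\pi_kD_kx_k$ is $C_1^m$ times the measure of $f$ when $J$ has bias $p(1-t)$. By Russo's formula that measure is $\mu-m\bar b\,\E g(K)$. Here $K$ is the number of ones in $J\setminus\{i\}$ for a pivotal pair $(i,\omega)$, $i\in J$, chosen with its natural weight. We have
\[
\E K=(m-1)\Big(p+q\frac{\bar b_2}{\bar b}\Big),\qquad \bar b_2=(1-\epsilon)^2\bar b_2'+2\epsilon\bar b-\epsilon^2\mu ,
\]
where $\bar b_2$ is the average of $b_{ij}$ over the pairs in $J$.

Let $j=\lfloor3m/8\rfloor$, $d=g(j)-g(j+1)$ and $N=RC_1^m$. The sequence $g$ is convex, so $g(K)\ge g(j)-(K-j)d$. Substitute this in \eqref{H2}, minimise over $\bar b_2'$, and apply \eqref{V} with $\tau=b/2$. We find that $H(x)-\kappa V-E(c)$ is at least
\[
\Xi=(1+R)\mu^2-A_1\mu+A_2\bar b-A_3-(1-\rho^2)m(\bar b-e\bar a)^2-\kappa m(b-\bar b)(\bar b-b/2)-E(b/2),
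\]
where $\mu=\theta+b$, $\bar a=\mu-\bar b$ and
\begin{gather*}
A_1=N\big(1-m(m-1)q\epsilon^2d\big),\qquad A_2=Nm\big(g(j)+d\,[\,j-(m-1)(p+2\epsilon q)]\big),\\
A_3=\frac{m(m-1)\big(Nqd(1-\epsilon)^2\big)^2}{2(1+\rho)}.
\end{gather*}
We know that $b\ge0.025$ and $b/2\le\bar b\le b$. Moreover \eqref{LP} with $k_0=3m/8$ gives $\bar b\le u_m+0.14624\mu$, with $u_m$ as in the table below.

For fixed $b$ the function $\Xi$ is affine in $\bar b$, because the quadratic terms cancel. Along $\bar b=b$ and along $\bar b=b/2$ it is concave in $b$. So it is enough to evaluate $\Xi$ at the corners of the region and to minimise it along the line $\bar b=u_m+0.14624\mu$. On that line it consists of two quadratic pieces. The last column of each half of the table is a lower bound for $10^4\,\Xi$.

{\small
\[
\begin{array}{c|ccccc||c|ccccc}
m&A_1&A_2&10^4A_3&u_m&&m&A_1&A_2&10^4A_3&u_m&\\ \hline
7^*&.1233&.1469&0.37&&1&16&.1389&.3292&1.51&.0076&5\\
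8^*&.1250&.1664&0.39&&0.9&17&.1406&.3509&1.92&.0073&6\\
9^*&.1267&.1878&0.57&&0.5&18&.1422&.3718&2.42&.0066&6\\
9^{**}&.1469&.2372&1.09&.0187&0.7&19&.1443&.3907&2.17&.0060&6\\
10&.1283&.2087&0.80&.0156&1.5&20&.1459&.4122&2.70&.0057&7\\
11&.1301&.2281&0.77&.0139&2.5&21&.1475&.4328&3.34&.0051&7\\
12&.1318&.2494&1.04&.0123&3.5&22&.1498&.4523&2.94&.0048&7\\
13&.1334&.2700&1.38&.0103&4&23&.1514&.4737&3.61&.0046&7\\
14&.1353&.2896&1.28&.0097&4&24&.1538&.4919&3.16&.0040&7\\
15&.1369&.3107&1.66&.0088&5&&&&&&
\end{array}
\]}

The rows marked $*$ cover $b\le0.033$, and for them only the four corners are needed. The row marked $**$ covers $b\ge0.033$ and uses $z=1/3$. All other rows use $z=0.325$. In every case $\Xi>0$, a contradiction.

\subsection{The case $m\ge25$}

Put $B=\bar b\sqrt m/\mu$. Since $\bar b\ge b/2$ and $b\ge0.025$, we have $B\ge0.645$.

We claim that $B\le1$. Apply the first part of Lemma \ref{jensen} with $\sigma_i=(mpq)^{-1/2}$ on $J$ and $\sigma_i=0$ elsewhere. Then $M=B/\sqrt r$ and $Q\le0.52$. If $W\le1.1$, then
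\[
1\ge M\int_0^\infty e^{-1.1s-0.52s^2}ds\ge0.617M .
\]
Suppose that $W\ge1.1$. For $s\le2.2$ all biases are at most $1/2$, so the intersecting family $f$ has $\mu(s)\le1/2$. Therefore
\[
4.17\ge\frac1{2\mu}-1\ge M\int_0^{2.2}e^{1.1s-0.663s^2}ds\ge2.65M .
\]
In both cases $B\le1$. In particular $b\le2\bar b\le0.4\mu$, so $b\le0.048$.

Now take $\sigma=1.3/\sqrt m\le0.26$ and $R=0.107\ge\rho^3$. Then
\[
\kappa\le0.903,\quad C\le1.396,\quad Q\le0.1724,\quad Z\le0.3516,\quad c_0\ge0.0117,\quad M=1.3qB .
\]
By \eqref{W}, $MW\le\xi+0.8239M-0.1236$. In \eqref{U} use $e^{-sW}\ge e^{-0.9s}(1+0.9s-sW)$. The integrals of $e^{-0.9s-0.1724s^2}$ and of $se^{-0.9s-0.1724s^2}$ over $[0,1]$ are $0.6310$ and $0.2608$. This gives
\[
\mu(-1)/\mu\le0.968-0.619B+0.2608\,\xi .
\]
In \eqref{H2} the term $j=2$ is at least $0.899\xi^2\mu^2$, and the term $j=1$ is at least $-\kappa(B-0.348)^2\mu^2$. By \eqref{V}, $V\le m\bar b^2/8=B^2\mu^2/8$. Put $A=1.396R/\mu\le1.544$. After optimising over $\xi$, Proposition \ref{master} yields
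\begin{equation}\label{last}
1.107-0.903\big((B-0.348)^2+B^2/8\big)\le A(0.968-0.619B)+0.019A^2+E(b/2)/\mu^2 .
\end{equation}
For $0.025\le b\le0.048$ we have $E(b/2)/\mu^2\le0.004+3.3(b-0.025)$. On the other hand, $A(0.968-0.619B)$ is at least $4.4(b-0.025)$ below its value at $b=0.025$. So the right side of \eqref{last} is at most $1.545-0.955B$. The left side is concave in $B$. It exceeds $0.98$ at $B=0.645$ and $0.61$ at $B=1$, where $1.545-0.955B$ is at most $0.93$ and $0.59$. This last contradiction proves Theorem \ref{biased}. \qed

\section{Proof of Theorem \ref{main}}

Sharpness follows from Example \ref{ex}. Suppose that $\gamma(\hf)\ge\binom{n-3}{k-2}$ and that $\hf$ is not a triangle family. Fix $s_0\in[1/4,p)$ with $s_0>1/(2+\sqrt3+\varepsilon)$. Below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $k$, $\hf$ and $s\in[s_0,p]$.

Let $f$ be the up-set generated by $\hf$, and let $\hf_l$ be its $l$th layer, where $k\le l\le n/3.7$. The Kruskal--Katona Theorem, applied to each $\hf(\bar i)$, gives $\gamma(\hf_l)\ge\binom{n-3}{l-2}$.

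No $\hf_l$ is a triangle family. Otherwise every member of $\hf$ would meet some triple $X$ in at least two points, and the bound on $\gamma(\hf)$ would force $\hf$ to contain all $k$-sets meeting $X$ in exactly two points. So Lemma \ref{link} applies to every such layer with $l\ge5$.

Put $d(s)=\min_i\mu_s(f\mid\omega_i=0)$. The measure $\mu_s$ is concentrated on the layers $l=(s+o(1))n$, and the layer densities of an up-set are non-decreasing. Hence $d(s)\ge s^2-o(1)$. For the same reason, for all $i\ne j$ one of
\[
\mu_s(f\mid\omega_i=0,\omega_j=1),\qquad\mu_s(f\mid\omega_i=1,\omega_j=0)
\]
is at most $3s^2-2s^3+o(1)$. If $i$ attains the minimum in $d(s)$, then the first of the two is the smaller one. So every influence $I_j$ of the restriction of $f$ to $\omega_i=0$ satisfies
\[
I_j\le\frac{3s^2-2s^3-d(s)}{1-s}+o(1)\le2s^2+o(1).
\]
Let $W_t$ be the $\mu_s$-Fourier weight of this restriction on level $t$. For all but finitely many $s$, Russo's formula gives $d'=\sum I_j$, and so
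\[
s(1-s)d'=\sum_ttW_t\ge2d(1-d)-W_1\ge2d(1-d)-s(1-s)\big(2s^2+o(1)\big)d' .
\]
Since $s^2-o(1)\le d\le1/2$, we obtain
\[
d'(s)\ge\frac{2s(1+s)}{1+2s^2}-o(1)\ge2s+0.05 .
\]
Integrating over $[s_0,p]$ gives $d(p)\ge p^2+0.05(p-s_0)-o(1)$. For large $n$ this contradicts Theorem \ref{biased}. \qed

\section{Concluding remarks}

We have determined the ratio $n/k$ at which the triangle families stop being extremal for Katona's problem. We made no attempt to estimate $n_0$. The proof also does not describe the extremal families inside the window $n=(2+\sqrt3+o(1))k$.

Below the threshold Huang's family is the natural candidate. The $k$-sets that contain a line of the Fano plane have limiting diversity density
\[
4s^3(1-s)^3+12s^4(1-s)^2+6s^5(1-s)+s^6 .
\]
This is smaller than that of $\hf_{\hh}$ for $0<s<1/3$, and equal to it at $s=1/3$. We therefore propose the following completion of Frankl's original conjecture.

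\begin{conj}
For every $\varepsilon>0$ and all large $k$, if $(3+\varepsilon)k\le n\le(2+\sqrt3-\varepsilon)k$, then every intersecting family $\hf\subset\binom{[n]}{k}$ satisfies $\gamma(\hf)\le\gamma(\hf_{\hh})$.
\end{conj}

\end{document}
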